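\documentclass[twoside,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[top=28mm,right=30mm,bottom=28mm,left=30mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PSU}{{\rm PSU}}
\newcommand{\PSp}{{\rm PSp}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bT}{\mathbf T}

\begin{document}

\title{Eulerian generating graphs beyond\\ the alternating and symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} Lucchini and Marion found the vertices of odd degree in the generating graphs of the alternating and symmetric groups. We reduce the same problem, for any finite group with connected generating graph, to counting problems in almost simple groups. We solve it for all groups whose non-abelian composition factors are alternating or sporadic. We also solve it for many simple groups of Lie type, including the symplectic and orthogonal groups in characteristic greater than the dimension. Finally, we find the limiting proportion of vertices of odd degree for all finite simple groups.

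\section{Introduction}

Two distinct nontrivial elements of a finite group $G$ are joined in the generating graph $\Gamma(G)$ when they generate $G$. Breuer, Guralnick and Kantor \cite{BGK} showed that this graph is connected if $G$ is simple. Burness, Guralnick and Harper \cite{BGH} proved that it is connected exactly when every proper quotient of $G$ is cyclic.

A graph is Eulerian if it is connected and has no \emph{odd vertex}, that is, no vertex of odd degree. Lucchini and Marion \cite{LM} raised the problem of finding the groups $G$ for which $\Gamma(G)$ is Eulerian. Their main theorem says that the odd vertices for $\Alt_n$ and $\Sym_n$ are the elements of order $p$, where $p\in\{n,n-1\}$ is a prime congruent to $3$ modulo $4$. Later, Harper and Lucchini \cite{HL} treated nilpotent groups, with the isolated vertices removed. We know of no other classification results on this problem.

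In Proposition \ref{p:red} we express the parity of the degrees, in any insoluble group with connected generating graph, in terms of almost simple groups. This leads to our first theorem. Let $\mathcal L$ consist of the pairs $(\Alt_n,p)$, where $n\geq 5$ and $p\in\{n,n-1\}$ is a prime congruent to $3$ modulo $4$, together with
$$(M_{12},11),\ (M_{23},23),\ (M_{24},23),\ (J_3,19),\ (O'N,31),\ (Fi_{23},23),\ (\mathbb B,47),\ (\mathbb M,59).$$

\begin{theorem}\label{t:main}
Let $G$ be a non-cyclic finite group in which every non-abelian composition factor is alternating or sporadic. Then $\Gamma(G)$ is Eulerian if and only if every proper quotient of $G$ is cyclic and none of the following holds, where $i,j\geq0$.
\begin{enumerate}[(i)]
\item $G$ is dihedral of order $2p$ for an odd prime $p$, or $G$ is non-abelian and has a nontrivial normal $2$-subgroup.
\item ${\rm soc}(G)=S^m$, where $(S,p)\in\mathcal L$ and $m=p^i$.
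\item $G=S\wr C_m$, where $(S,p)\in\mathcal L$, $S\in\{M_{23},M_{24},Fi_{23},\mathbb B,\mathbb M\}$ and $m=2p^i$.
\item $G=M_{23}\wr C_m$, where $m=2\cdot11^i\cdot23^j$.
\end{enumerate}
\end{theorem}

The proof finds the odd vertices in each case. In (ii) they are the elements of order $pm$. The presence of the Monster rests on the recent discovery that $59{:}29$ is a maximal subgroup \cite{DLPP}.

We next consider groups of Lie type. We write $\PSL^+=\PSL$ and $\PSL^-=\PSU$.

\begin{theorem}\label{t:lie}
Let $S$ be a simple group of Lie type over $\mathbb F_q$, where $q$ is a power of the prime $p$. Then $\Gamma(S)$ is Eulerian in each of the following cases.
\begin{enumerate}[(i)]
\item $S$ is ${}^2B_2(q)$, ${}^2G_2(q)$, ${}^2F_4(q)'$, ${}^3D_4(q)$, $G_2(q)$ or ${\rm P\Omega}^\pm_{4k}(q)$ with $k\geq2$.
\item $q$ is even and $S$ is $\PSp_{2k}(q)$ with $k\geq1$, $F_4(q)$, $E_7(q)$ or $E_8(q)$.
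\item $q$ is odd and $S$ is ${\rm P\Omega}^\pm_{2k}(q)$ with $k\geq3$, or $\Omega_n(q)$ with $n\equiv\pm1\pmod 8$.
\item $q\equiv1\pmod4$ and $S$ is $\PSp_{2k}(q)$, $\Omega_{2k+1}(q)$ or $\PSL^\pm_{2k}(q)$.
\item $S$ is $F_4(q)$ with $p\geq5$, $E_8(q)$ with $p\geq7$, or $E_7(q)$ with $p\geq5$ and $q\equiv1\pmod4$.
\end{enumerate}
\end{theorem}

For $\epsilon=\pm1$, let $R^\epsilon(p)$ be the number of ways of writing $p=(r^k-\epsilon)/(r-\epsilon)$ with $r$ a prime power and $k$ an odd prime. Put
$$\kappa(n,p)=\begin{cases}1&\text{if }(n,p)=(4,7),\\ R^-(p)&\text{if }n=p-1>10,\\ 1+R^+(p)&\text{if }n=p-2,\\ 0&\text{otherwise.}\end{cases}$$

\begin{theorem}\label{t:sp}
Let $S$ be a simple group $\PSp_n(q)$ with $n\geq2$ even, or $\Omega_n(q)$ with $n\geq7$ odd, in characteristic $p>n$. Then $\Gamma(S)$ fails to be Eulerian if and only if $q=p\equiv3\pmod4$, $n\not\equiv\pm1\pmod8$ and $\kappa(n,p)$ is even. In that case the odd vertices are the regular unipotent elements.
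\end{theorem}

Thus $\Gamma(\PSL_2(q))$ is Eulerian exactly when $q$ is not a prime congruent to $3$ modulo $4$ (for $q\geq 4$). The graph of $\Omega_{125}(127)$ is not Eulerian. That of $\Omega_{29}(31)$ is, because $31=2^5-1=(5^3-1)/4$.

\begin{propn}\label{p:singer}
Let $S=\PSL_n^\epsilon(q)$ be simple, with $n$ odd, and not one of $\PSL_3(4)$, $\PSU_3(3)$, $\PSU_3(5)$, $\PSU_5(2)$. The image of a Singer cycle of ${\rm SL}^\epsilon_n(q)$ is an odd vertex if and only if $n$ is square-free.
\end{propn}

These results fall short of a full classification. For instance, they leave open $E_6^\pm(q)$, many linear and unitary groups, and the almost simple extensions of groups of Lie type. Asymptotically, however, we can treat every simple group. The next theorem extends \cite[Corollary 4]{LM}.

\begin{theorem}\label{t:prob}
For a non-abelian finite simple group $S$, let $\mathcal P(S)$ be the proportion of odd vertices in $\Gamma(S)$. Put $c(S)=1/n$ if $S=\PSL^\pm_n(q)$ with $n$ odd and square-free, and $c(S)=0$ otherwise. Then $\mathcal P(S)-c(S)\to0$ as $|S|\to\infty$.
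\end{theorem}

Throughout, $S$ is a non-abelian finite simple group and $A=\Aut(S)$. We write $\delta_G(g)$ for the number of $x\in G$ with $\gen{g,x}=G$. If $G$ is not cyclic, this is the degree of $g$. The M\"obius functions of the integers and of the subgroup lattice of $G$ are $\mu$ and $\mu_G$. Other notation follows \cite{Atlas}.

In \S\ref{s:2} we collect some parity lemmas, and in \S\ref{s:3} we prove the reduction. Theorems \ref{t:main} and \ref{t:lie} are proved in \S\ref{s:4} and \S\ref{s:5}, Proposition \ref{p:singer} and Theorem \ref{t:sp} in \S\ref{s:6}, and Theorem \ref{t:prob} in \S\ref{s:7}.

\section{Preliminaries}\label{s:2}

As in \cite{LM}, we use Hall's method of M\"obius inversion \cite{Hall}. It gives
\begin{equation}\label{e:hall}
\delta_G(g)=\sum_{H\ni g}\mu_G(H)|H|.
\end{equation}

\begin{lem}\label{l:basic}
Let $G$ be a non-cyclic finite group and let $g\in G$.
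\begin{enumerate}[(i)]
\item $\delta_G(g)$ has the parity of the number of involutions $x$ with $\gen{g,x}=G$.
\item If $\delta_G(g)$ is odd, then $g$ and $C_{\Aut(G)}(g)$ have odd order.
\item Let $e(g)$ be the number of sets of maximal overgroups of $g$ whose intersection has even order, the empty intersection being $G$. Then $\delta_G(g)\equiv e(g)\pmod2$.
\end{enumerate}
\end{lem}

\begin{proof}
The neighbours of $g$ form a union of cosets of $\gen g$. The rest of (i) and (ii) is \cite[Propositions 2.2 and 2.3]{LM}. By inclusion and exclusion, $\delta_G(g)$ has the parity of the number of sets of maximal overgroups with intersection of odd order. The total number of sets is even, so (iii) follows.
\end{proof}

For $K\leq A$ and a coset $D$ of $S$ in $A$, put
$$\nu(K,D)=|\{x\in D:\gen{K,x}\geq S\}|,\qquad \nu(b,D)=\nu(\gen b,D).$$
Call $K\leq S$ an \emph{envelope} of $g\in S$ if $g\in K$ and $K$ lies in every maximal overgroup of $g$ in $S$. For example, $\gen g$ is an envelope. If $K$ is an envelope, then $\gen{g,x}=S$ if and only if $\gen{K,x}=S$.

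\begin{lem}\label{l:inv}
Suppose that an involution $t\in A$ normalises $K$ and $D$. Then $\nu(K,D)\equiv\nu(K,Dt)\pmod2$, and $\nu(K,D)$ is even if $t\in S$. In particular, every envelope of an odd vertex of $\Gamma(S)$ has a normaliser of odd order in $S$, and no odd vertex is real in $S$.
\end{lem}

\begin{proof}
Conjugation by $t$ preserves both sets being counted, so modulo $2$ we may count only the $x$ commuting with $t$. For such $x$, the groups $\gen{K,x}$ and $\gen{K,xt}$ have index at most $2$ in $\gen{K,x,t}$. So both or neither contain $S$. Thus $x\mapsto xt$ is a bijection between the two sets of fixed points. If $t\in S$, it is a fixed-point-free involution of one set.
\end{proof}

For the envelope $\gen g$, the last statement is a case of \cite[Proposition 1]{LM}. We also need a count involving two conjugacy classes. For $b,c\in A$ let
$$\gamma(b,c)=|\{y\in c^S:\gen{b,y}\geq S\}|.$$

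\begin{lem}\label{l:gamma}
Let $b,c\in S$ have centralisers of odd order in $S$. Then
$$\gamma(c,b)\equiv\gamma(b,c)\equiv\sum_{H\ni b,\ |H|\text{ odd}}\mu_S(H)|H\cap c^S|\pmod2.$$
If these numbers are odd, then every envelope of $b$ or $c$ has a normaliser of odd order in $S$.
\end{lem}

\begin{proof}
We have $|b^S|\gamma(b,c)=|c^S|\gamma(c,b)$, and the two class sizes have the same $2$-part. Also $\gamma(b,c)=\sum_{H\ni b}\mu_S(H)|H\cap c^S|$. An involution of $S$ fixes no point of $c^S$, so $|H\cap c^S|$ is even when $|H|$ is. If an involution normalises an envelope of $b$, it acts without fixed points on the set counted by $\gamma(b,c)$. The same holds with $b$ and $c$ interchanged.
\end{proof}

\section{A reduction to almost simple groups}\label{s:3}

In this section $G$ is a non-cyclic finite group whose proper quotients are all cyclic. If $G$ has two minimal normal subgroups, then it is abelian, so $G\cong C_p\times C_p$ and every degree is the even number $p^2-p$. We therefore assume that $G$ has a unique minimal normal subgroup $N$.

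\begin{prop}\label{p:sol}
If $N$ is abelian, then $g$ is an odd vertex if and only if either $|G:N|=2$ and $1\neq g\in N$, or $N$ is a $2$-group and $G=N\gen g$.
\end{prop}

\begin{proof}
As $G$ is not cyclic, $N$ has a complement. So $G$ is a Frobenius group with kernel $N$ and cyclic complement (compare \cite{BW}). If $1\neq g\in N$, then $\delta_G(g)=\phi(|G:N|)|N|$, which is odd exactly when $|G:N|=2$. If $g\notin N$, then $g$ lies in exactly one complement, so $\delta_G(g)=(|N|-1)\delta_{G/N}(gN)$. The first factor is odd if and only if $N$ is a $2$-group. In that case $|G/N|$ is odd, and pairing elements with their inverses shows that the second factor is odd if and only if $gN$ generates $G/N$.
\end{proof}

Now let $N=S^m$, so that $G\leq A\wr\Sym_m$. Let $\pi:A^m\to A$ be the first projection.

Suppose that $g\in\Aut(S^m)$ is transitive on the $m$ factors, and put $a=\pi(g^m)$. For $x\in A^m$ and $i\in\mathbb Z$, let $x_i=\pi(x^{g^i})$. Then $x_0,\dots,x_{m-1}$ are coordinates on $A^m$, and $x_{i+m}=x_i^a$. Given $d\mid m$ and $b\in A$ with $b^d=a$, say that $x$ has \emph{type} $(d,b)$ if $x_{i+m/d}=x_i^b$ for all $i$. An element of this type is determined by $x_0,\dots,x_{m/d-1}$, and these can be chosen freely.

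\begin{lem}\label{l:count}
For any $\Omega\subseteq A^m$, the number of $x\in\Omega$ with $\gen{g,x}\geq S^m$ is
$$\sum_{d\mid m}\mu(d)\sum_{b^d=a}|\{x\in\Omega\text{ of type }(d,b):\gen{b,x_0,\dots,x_{m/d-1}}\geq S\}|.$$
\end{lem}

\begin{proof}
Fix $x$ and let $H=\gen{g,x}\cap A^m$. This group is generated by $g^m$ and the $x^{g^i}$. If $x$ has type $(d,b)$, then $\pi(H)$ is normal in $\gen{b,x_0,\dots,x_{m/d-1}}$ with cyclic quotient, so both or neither of these groups contain $S$. We may thus assume that $\pi(H)\geq S$.

Let $J$ be the set of integers $j$ for which there is $b\in A$ with $h_j=h_0^b$ for all $h\in H$. Such a $b$ is unique. As $g$ normalises $H$, the set $J$ is a subgroup containing $m\mathbb Z$. Moreover $x$ has a type $(d,b)$ if and only if $m/d\in J$. So the contribution of $x$ to the sum is $1$ if $J=m\mathbb Z$ and $0$ otherwise.

Since $A/S$ is soluble, $H\cap S^m$ projects onto every factor. So it is a proper subgroup of $S^m$ if and only if two of its coordinates differ by an automorphism of $S$. Such a relation extends to $H$, because $C_A(S)=1$. Hence $H\geq S^m$ if and only if $J=m\mathbb Z$.
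\end{proof}

By Lemma \ref{l:basic}, an odd vertex $g$ of $\Gamma(G)$ satisfies
\begin{equation}\label{e:nec}
|g|\text{ is odd and }|G:N\gen g|\leq2.
\end{equation}
Assume this. Let $X=\pi(G\cap A^m)$. Then $|G/N|=m|X/S|$ is not divisible by $4$. If $m$ is odd, then $g$ is transitive on the factors of $N$.

If $m=2k$, then $k$ and $|X/S|$ are odd, and $g$ has two orbits of length $k$. Take $z$ with $G=N\gen z$. Multiplying $z$ by an element of one factor, we can make $\pi(z^m)$ have odd order. Then $\gen z$ contains an involution interchanging the two orbits. Fix any such involution $\tau\in G$.

\begin{prop}\label{p:red}
Let $g\in G$ satisfy \eqref{e:nec}.
\begin{enumerate}[(i)]
\item Suppose that $m$ is odd. Let $a=\pi(g^m)$, and let the coset $D$ generate the Sylow $2$-subgroup of $X/S$. Then
$$\delta_G(g)\equiv\sum_{d\mid m}\mu(d)\sum_b\nu(b,D)\pmod2,$$
where $b$ runs over the elements of $A$ with $b^d=a$ and $D^b=D$.
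\item Suppose that $m=2k$ and that $|C_{\Aut(G)}(g)|$ is odd. Let $a_1=\pi(g^k)$ and $a_2=\pi((g^\tau)^k)$. Then
$$\delta_G(g)\equiv\sum_{d\mid k}\mu(d)\sum_{b,c}\gamma(b,c)\pmod2,$$
where $b\in A$ satisfies $b^d=a_1$, and $c$ runs over representatives of the $S$-classes in $bS$ with $c^d\in a_2^S$.
\end{enumerate}
\end{prop}

\begin{proof}
We first prove (i). Let $\Omega$ be the coset generating the Sylow $2$-subgroup of $G/N$. It is closed under inversion and contains every involution adjacent to $g$. So $\delta_G(g)$ has the parity of the number in Lemma \ref{l:count}. As $g$ normalises $\Omega$, we have $\Omega=D^m$ in our coordinates.

Put $r=m/d$. An element of type $(d,b)$ lies in $\Omega$ if and only if $D^b=D$ and $x_0,\dots,x_{r-1}\in D$. If $D^b=D$, the term indexed by $(d,b)$ is therefore
$$\sum_{H\ni b}\mu_{\gen{b,D}}(H)|H\cap D|^r.$$
The parity of this expression does not depend on $r\geq1$, and for $r=1$ it equals $\nu(b,D)$.

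We now prove (ii). Write $N=M\times M$ with $M=S^k$, so that $\tau$ swaps the coordinates and $g=(g_1,g_2)$. As $G/N$ is abelian, $g_1M=g_2M$. Let $Y=M\gen{g_1}$. The involutions in $N\tau$ are the $|M|$ conjugates of $\tau$ under $1\times M$. Also $C_M(g_2)\cong C_S(a_2)$ has odd order. Hence $\delta_G(g)$ has the parity of the number of $h\in g_2^M$ with $\gen{(g_1,h),\tau}=G$.

This condition implies $\gen{g_1,h}=Y$. Conversely, suppose that $\gen{g_1,h}=Y$. Since $M$ is the only minimal normal subgroup of $Y$, the group $\gen{(g_1,h),(h,g_1)}$ either contains $N$, or is the graph of an automorphism $\theta$ of $Y$ interchanging $g_1$ and $h$. In the second case $(\theta,\theta)\tau$ is an automorphism of $G$ of order $2$ fixing the conjugate $(g_1,h)$ of $g$, contrary to the hypothesis. So the two conditions are equivalent.

Write $h=g_1x$ with $x\in M$, and use the coordinates defined by $g_1$. Two elements of $g_1M$ are conjugate under $M$ if and only if the projections of their $k$th powers are conjugate under $S$. If $x$ has type $(d,b)$ and $r=k/d$, then
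$$\pi(h^k)=a_1x_{k-1}\cdots x_0=(bx_{r-1}\cdots x_0)^d.$$
Let $R=\{c\in bS:c^d\in a_2^S\}$. In Lemma \ref{l:count}, applied to $g_1$ and $\Omega=g_1^{-1}g_2^M$, the term indexed by $(d,b)$ is
$$\sum_{H\ni b}\mu_{\gen bS}(H)|H\cap S|^{r-1}|H\cap R|.$$
Elements of $R$ have centralisers of odd order in $S$, so $|H\cap R|$ is even when $|H\cap S|$ is. Modulo $2$ we may therefore replace $r$ by $1$. The expression then counts the $c\in R$ with $\gen{b,c}\geq S$, as required.
\end{proof}

\section{Alternating and sporadic composition factors}\label{s:4}

Here $S$ is alternating or sporadic, so $A/S$ is an elementary abelian $2$-group. Classes and maximal subgroups of sporadic groups are taken from \cite{Atlas,Wilson}, with the correction for the Monster in \cite[Theorem 1.1]{DLPP}.

\begin{prop}\label{p:nu}
Let $g\in S$ have odd order and let $D$ be a coset of $S$ in $A$. Then $\nu(g,D)$ is odd if and only if $(S,|g|)\in\mathcal L$.
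\end{prop}

\begin{proof}
For $S=\Alt_n$ with $n\neq6$ this is \cite[Theorem 3]{LM}. In $\Alt_6$ all elements are real and Lemma \ref{l:inv} applies.

Let $S$ be sporadic. By Lemma \ref{l:inv} we may assume that $N_S(\gen g)$ has odd order. The centraliser orders and power maps show that $(S,|g|)$ then appears in Table \ref{tab} or is one of
$$(M_{22},7),\quad(McL,11),\quad(Fi_{24}',23),\quad(McL,9),\quad(Th,27).$$
In each case there is one class of such subgroups $\gen g$. If $A\neq S$, the Frattini argument gives an outer involution normalising $\gen g$. So $\nu(g,D)\equiv\delta_S(g)\pmod2$ by Lemma \ref{l:inv}.

In the first three displayed cases $g$ commutes with an outer involution, so $\delta_S(g)$ is even. In the last two, let $P$ be a Sylow $3$-subgroup containing $g$. We have $|C_S(g)|=27$, and $4$ divides $|N_S(P):P|$. As $g$ is not real, the number of conjugates of $P$ containing $g$ is
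$$|C_S(g)||g^S\cap P|/|N_S(P)|\leq27/8.$$
It is congruent to $1$ modulo $3$, so it equals $1$. The maximal subgroups having elements of order $|g|$ are $\PSU_4(3)$, $3^4{:}M_{10}$ and $3^{1+4}{:}2\Sym_5$ in $McL$, and $[3^9].2\Sym_4$ and $3^2.[3^7].2\Sym_4$ in $Th$. All have index prime to $3$. Hence $P$ is an envelope of $g$, and $\delta_S(g)$ is even.

\begin{table}[ht]
\centering
\begin{tabular}{lclc}
\hline
$S$&$|g|$&maximal overgroups of $g$ (multiplicities in brackets)&$e(g)$\\ \hline
$M_{11}$, $M_{22}$&11&$\PSL_2(11)$&2\\
$M_{12}$&11&$M_{11}$ [2], $\PSL_2(11)$&5\\
$M_{23}$&11&$M_{22}$, $M_{11}$, $23{:}11$ [5]&4\\
$M_{23}$&23&$23{:}11$&1\\
$M_{24}$&23&$M_{23}$, $\PSL_2(23)$&3\\
$HS$&11&$M_{22}$, $M_{11}$ [2]&8\\
$J_3$&19&$\PSL_2(19)$ [2]&3\\
$HN$&19&$\PSU_3(8){:}3$&2\\
$Co_2$, $Co_3$&23&$M_{23}$&2\\
$Co_1$&23&$Co_2$, $Co_3$, $2^{11}{:}M_{24}$&8\\
$Fi_{23}$&23&$2^{11}{\cdot}M_{23}$, $\PSL_2(23)$&3\\
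$O'N$&31&$\PSL_2(31)$ [2]&3\\
$Th$&31&$2^5{\cdot}\PSL_5(2)$ [3], $31{:}15$&4\\
$\mathbb B$&31&$Th$, $[2^{30}].\PSL_5(2)$ [3], $5^3{\cdot}\PSL_3(5)$ [5], $\PSL_2(31)$&14\\
$\mathbb B$&47&$47{:}23$&1\\
$\mathbb M$&59&$59{:}29$&1\\
$\mathbb M$&71&$\PSL_2(71)$&2\\ \hline
\end{tabular}
\caption{The remaining elements of sporadic groups}\label{tab}
\end{table}

In all the cases where $|g|=p$ is prime, $\gen g$ is a self-centralising Sylow subgroup with normaliser $p{:}\frac{p-1}2$. So $g\in H$ lies in $|N_S(\gen g):N_H(\gen g)|$ conjugates of a maximal subgroup $H$. This gives the third column of the table, several rows of which appear in \cite{BGK}. By Lemma \ref{l:basic}(iii) it remains to verify the last column.

The proper overgroups of $g$ in $\PSL_2(p)$ have odd order. For $p=31$, the same holds in $\PSL_5(2)$, in $\PSL_3(5)$ and in the non-split extension $5^3{\cdot}\PSL_3(5)$. This settles every row except those discussed below.

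In $M_{12}$, $M_{23}$ and $HS$, with $p=11$, a subgroup $M_{11}$ meets a subgroup of index at most $100$ in more than $55$ elements. If the intersection contains $g$, it therefore has even order. In $HS$, both copies of $M_{11}$ must then contain the unique $\PSL_2(11)$ between $\gen g$ and $M_{22}$. In $Co_1$, all three overgroups contain the group $M_{23}$ of coordinate permutations fixing the Leech vectors $(-3,1^{23})$ and $(5,1^{23})$.

In $Th$, a proper subgroup of even order of the non-split group $2^5{\cdot}\PSL_5(2)$ containing $g$ has the normal subgroup $2^5$ as its Sylow $2$-subgroup. So distinct conjugates containing $g$ meet in a group of odd order.

Finally let $S=\mathbb B$ and $p=31$. Let $P_1,P_2,P_3$ be the $2$-local overgroups and put $Q_i=O_2(P_i)$. They are permuted cyclically by an element $h$ of order $3$ in $N_S(\gen g)\leq Th$. Every $g$-invariant $2$-subgroup of $P_i$ lies in $Q_i$. The character of degree $4371$ restricts to $Th$ as $248+4123$. So the involutions of $Th$ lie in class $2D$, and are not $2$-central in $S$. The normaliser of a nontrivial $g$-invariant $2$-subgroup contains a $2$-central involution, and so must lie in some $P_i$. Applying this to $2^5\leq Th$, we see that $|Th\cap P_i|$ is even for one $i$, and hence for all $i$.

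Let $i\neq j$ and $R=Q_i\cap Q_j$. If $R\neq1$, then $N_S(R)\leq P_l$ for some $l$, and $R<N_{Q_i}(R)\leq Q_i\cap Q_l$. The three pairwise intersections have equal order, so $l=i$. Likewise $l=j$, which is absurd. Thus $R=1$, and $P_i\cap P_j$ embeds in $\PSL_5(2)$.

If this intersection had even order, it would be $\PSL_5(2)$. The normal subgroups $2^5$ of $P_i$ and $P_j$ would then be isomorphic or dual as $\gen g$-modules. But they are conjugate under $h^{\pm1}$, which raises $g$ to the power $5$ or $25$, and neither number is congruent to any $\pm2^s$ modulo $31$. So $|P_i\cap P_j|$ is odd, and $e(g)=1+10+3$.
\end{proof}

\begin{prop}\label{p:gamma}
Let $b,c\in S$ have centralisers of odd order in $S$, and suppose that they are not conjugate in $A$. Then $\gamma(b,c)$ is odd if and only if one of the following holds.
\begin{enumerate}[(i)]
\item $S\in\{M_{23},M_{24},Fi_{23},\mathbb B,\mathbb M\}$, $|b|=|c|$ and $(S,|b|)\in\mathcal L$.
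\item $S=M_{23}$ and $\{|b|,|c|\}=\{11,23\}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{l:gamma} we may assume that the envelopes of $b$ and $c$ have normalisers of odd order. We may also assume, after conjugating $c$, that $b$ and $c$ lie in a subgroup $H$ of odd order.

Let $S=\Alt_n$. Then $|N_{\Sym_n}(\gen b)|=\phi(|b|)|C_{\Sym_n}(b)|$ is not divisible by $4$. So, as in \cite[\S4]{LM}, $b$ is a $p$-element with cycles of distinct lengths, for some odd prime $p$. Its longest cycle has length greater than $2n/3$. The same holds for $c$ and a prime $r$. By uniqueness of base $p$ expansions, $p\neq r$.

The two long cycles lie in one $H$-orbit. Consider the action of $H$ on a system of maximal blocks in this orbit. As $H$ is soluble, this is an affine action in some odd characteristic $\ell$. The blocks meeting the long cycle of $b$ form one cycle of $b$, containing more than two thirds of the blocks. If $p\neq\ell$, then $b$ acts linearly for a suitable origin. As $|b|$ is odd, the negative of this cycle is a different cycle, which is impossible. Hence $p=\ell$, and similarly $r=\ell$, a contradiction.

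Let $S$ be sporadic. By the preceding proof, $b$ and $c$ generate self-centralising Sylow subgroups of prime order. Suppose that $|b|=|c|=p$. Each Sylow $p$-subgroup contains an odd number $(p-1)/2$ of conjugates of $c$, and a group of odd order has an odd number of Sylow subgroups. So $\gamma(b,c)\equiv\delta_S(b)\pmod 2$, by \eqref{e:hall} and Lemma \ref{l:gamma}. For $M_{12}$, $J_3$ and $O'N$ the two classes of elements of order $p$ are fused in $A$. This leaves (i).

If $|b|\neq|c|$, then $H$ has a non-cyclic Hall subgroup of order $|b||c|$. Among the available pairs of primes only (ii) allows this. In that case, with $|b|=23$, the only maximal overgroup of $b$ is $23{:}11$. So $\gamma(b,c)=|c^S|-115$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By \cite{BGH} we may assume that every proper quotient of $G$ is cyclic, and we must find the odd vertices. If the socle is abelian, Proposition \ref{p:sol} gives (i). So let $N=S^m$, and let $g$ satisfy \eqref{e:nec}.

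Suppose that $m$ is odd. Every $b$ in Proposition \ref{p:red}(i) has odd order, and so lies in $S$. By Proposition \ref{p:nu}, only those of order $p$ with $(S,p)\in\mathcal L$ contribute. If $a=1$, they cancel in inverse pairs. If $|a|\notin\{1,p\}$, there are none. If $|a|=p$, there is one when $p\nmid d$ and none otherwise. So $g$ is odd if and only if $|a|=p$ and $m$ is a power of $p$. For such $m$ these $g$ are the elements of order $pm$, and they exist. This gives (ii).

Suppose that $m=2k$. Then $X=S$ and $G=S\wr C_m$. Take $\tau\in C_m$. After conjugating by $N$, we have $g=(g_1,g_2)$ with $g_i=(a_i,1,\dots,1)\sigma$ for a $k$-cycle $\sigma$. We may assume that the $C_S(a_i)$ have odd order. If $a_1^\theta=a_2$ with $\theta\in A$, let $\Theta=(\theta,\dots,\theta)$. The involution $(\Theta,\Theta^{-1})\tau$ centralises $g$, and it normalises $G$ because $\theta^2\in S$. So we may also assume that $a_1$ and $a_2$ are not conjugate in $A$.

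If $g$ is odd, then some pair $(b,c)$ in Proposition \ref{p:red}(ii) is as in Proposition \ref{p:gamma}(i) or (ii), and hence so is $(a_1,a_2)$. Conversely, let $(a_1,a_2)$ be such a pair. Then $|C_{\Aut(N)}(g)|=k^2|a_1||a_2|$ is odd. The inner sum in Proposition \ref{p:red}(ii) has a single term, which is odd, if $d$ is prime to $|a_1||a_2|$. Otherwise it is empty. So $g$ is odd if and only if every prime divisor of $k$ divides $|a_1||a_2|$. This gives (iii) and (iv).
\end{proof}

\section{Criteria for groups of Lie type}\label{s:5}

Write $S=L/Z(L)$ with $L=\bG^F$, where $\bG$ is a simply connected simple algebraic group in characteristic $p$ with Weyl group $W$. Centralisers of semisimple elements in $\bG$ are connected. So if $-1\in W$, every semisimple element of $L$ is real (see \cite{TZ}).

\begin{lem}\label{l:good}
Suppose that $p$ is odd and good for $\bG$, and that $q\equiv1\pmod4$ or $Z(L)=1$. Then every odd vertex of $\Gamma(S)$ is semisimple.
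\end{lem}

\begin{proof}
Let $g\in S$ have a preimage with Jordan decomposition $su$, where $u\neq1$. The group $C_\bG(s)$ is connected reductive, and $p$ is good for it. So it has a cocharacter $\lambda$ associated with $u$ and defined over $\mathbb F_q$. Let $U_j$ be generated by its root subgroups of $\lambda$-weight at least $j$. We use these standard properties (see \cite[\S5]{Jantzen} and \cite[\S\S3--4]{Taylor}): $u\in U_2$; $\lambda(-1)$ centralises $u$; $uU_3$ is a single $U_1$-class; and $C_{U_1}(u)$ is connected.

Let $t=\lambda(\iota)$ with $\iota^2=-1$. If $q\equiv1\pmod4$, then $t\in L$. If $Z(L)=1$, then either $\lambda(-1)$ is an involution of $S$ centralising $g$, and we are done, or $\lambda(-1)=1$ and again $t\in L$. As $t$ inverts $U_2/U_3$, we have $u^t\in u^{-1}U_3$. By the Lang--Steinberg theorem, some element of $tU_1^F$ inverts $u$. It centralises $s$, so $N_S(\gen g)$ has even order.
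\end{proof}

\begin{lem}\label{l:reg}
Let $S$ be symplectic of dimension $n\geq2$, or orthogonal of dimension $n\geq6$, with $q$ odd. Let $\tilde S$ be the projective similarity group.
\begin{enumerate}[(i)]
\item An odd vertex of $\Gamma(S)$ is unipotent with a single Jordan block.
\item Every such element $u$ is inverted by an involution $t\in\tilde S$, which lies in $S$ if and only if $q\equiv1\pmod4$ or $n\equiv\pm1\pmod8$.
\end{enumerate}
\end{lem}

\begin{proof}
Lift an odd vertex $g$ to an isometry $su$ of odd order. Suppose that $s\neq1$. In the adjoint group, the connected centre of the connected centraliser of $s$ is then a nontrivial torus. Its group of rational points centralises $g$, and its order is a product of factors $q^d\pm1$. This contradicts Lemma \ref{l:basic}(ii), so $s=1$.

If $u$ has more than one block, the natural module is a direct sum of two nonzero $u$-invariant subspaces that are either mutually orthogonal or both totally singular. Negating one of them gives an involution of $\tilde S$ centralising $g$. This proves (i).

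Single blocks do not occur in orthogonal groups of even dimension. In the other groups they form one $\tilde S$-class, with centraliser a $p$-group. After scaling the form, choose a basis with $(v_i,v_j)=(-1)^i$ if $i+j=n+1$, and $(v_i,v_j)=0$ otherwise. Let $e$ be the nilpotent map $v_i\mapsto v_{i+1}$. Then $u=(1+e)(1-e)^{-1}$ is an isometry with one block, and it is inverted by $t:v_i\mapsto(-1)^iv_i$. If $n$ is even, $t$ has multiplier $-1$. If $n=2k+1$, the one of $\pm t$ with determinant $1$ has spinor norm $(-1)^{\lceil k/2\rceil}$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lie}]
The graph is connected by \cite{BGK}. If $q$ is even, elements of odd order are semisimple, and so are real in every listed group. (For the Tits group, see \cite{Atlas}.)

Let $q$ be odd. Lemma \ref{l:reg} covers the symplectic and orthogonal groups. Lemma \ref{l:good} covers the exceptional groups in good characteristic. It also covers $\PSL^\epsilon_{2k}(q)$, since every maximal torus of ${\rm PGL}^\epsilon_{2k}(q)$ has even order $\prod(q^{n_i}-\epsilon^{n_i})/(q-\epsilon)$, where $\sum n_i=2k$.

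There remain $G_2(3^f)$ and ${}^2G_2(3^f)$. By the lists of classes in \cite{Enomoto,Ward}, a non-real element $u$ with centraliser of odd order is regular unipotent, of order $9$. By \cite{Kleidman}, a subgroup containing $u$ either lies in a proper parabolic subgroup, or is isomorphic to one of $G_2(3^e)$, ${}^2G_2(3^e)$ and $\PSL_2(8)$.

We show by induction on $|H|$ that $\delta_H(u)$ is even for each group $H$ of these three kinds. In $\PSL_2(8)$ the element $u$ is real. Otherwise $u$ lies in a unique Borel subgroup of $H$, which has even order. The union of the proper parabolic overgroups of $u$ is a union of its cosets. So $\sum_K\delta_K(u)$ is even, where $K\leq H$ runs over the overgroups of $u$ in no proper parabolic subgroup. The terms with $K\neq H$ are even by induction, and the claim follows.
\end{proof}

\section{More on classical groups}\label{s:6}

\begin{proof}[Proof of Proposition \ref{p:singer}]
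As $Z(L)$ has odd order and lies in the Frattini subgroup, we may work in $L={\rm SL}^\epsilon_n(q)$. The Singer cycle $g$ generates a field $K$ of degree $n$ over the ground field of the natural module. By Bereczky's theorem \cite{Ber}, every maximal overgroup of $g$ is the normaliser of an extension field $E$ of prime degree $\ell\mid n$. Now $g^\ell$ centralises $E$, and it is irreducible by Zsigmondy's theorem. So $E\subseteq K$.

Thus an intersection of maximal overgroups is the normaliser of the subfield of $K$ of some square-free degree $d\mid n$, and each $d$ occurs once. If $d<n$, this normaliser contains ${\rm SL}^\epsilon_{n/d}(q^d)$ and has even order. If $d=n$, it has odd order $n(q^n-\epsilon)/(q-\epsilon)$. Inclusion and exclusion gives the result.
\end{proof}

For the next lemma, let $S$ be as in Theorem \ref{t:sp}, with $q=p^f\equiv3\pmod4$ and $n\not\equiv\pm1\pmod8$. Write $S=S_n(q)$, and let $u$ and $t$ be as in Lemma \ref{l:reg}. As $p>n$, the element $u$ has order $p$. So $\gen t$ is a Sylow $2$-subgroup of $N_{\tilde S}(\gen u)$, and $N_S(\gen u)$ has odd order.

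\begin{lem}\label{l:irr}
Let $n\geq4$, and let $H$ run over the irreducible subgroups of $S$ containing $u$. Let $d_n(e)$ denote the degree of a regular unipotent element in $\Gamma(S_n(p^e))$. Then
$$\sum_H\delta_H(u)\equiv\sum_{e\mid f}d_n(e)+\sum_{e\mid f}d_2(e)+\kappa(n,p)\pmod2.$$
\end{lem}

\begin{proof}
Since $u$ has one Jordan block, Clifford's theorem shows that $O^{p'}(H)$ is absolutely irreducible. Let $\hat H$ be the group generated by the $p$-elements of the preimage of $H$. The absolutely irreducible groups of degree less than $p$ generated by $p$-elements were classified by Blau and Zhang \cite{BZ}; we use the list in \cite[Theorem 2.1]{GHT}. Under our conditions on $n$ and $p$, and with $|Z(\hat H)|\leq2$, it leaves these possibilities.
\begin{enumerate}[(a)]
\item $\hat H/Z(\hat H)$ is a product of simple groups of Lie type in characteristic $p$.
\item $(n,p)=(4,7)$ and $\hat H=2.\Alt_7$.
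\item $n=p-1$, and $\hat H$ is ${\rm SU}_k(r)$ with $p=(r^k+1)/(r+1)$, or ${\rm Sp}_{2k}(r)$ with $p=(r^k+1)/2$, or $2.J_2$ with $p=7$, or one of $M_{11}$, $2.M_{12}$, $2.M_{22}$ with $p=11$.
\item $n=p-2\geq21$, and $\hat H$ is $\Alt_p$, or $\PSL_k(r)$ with $p=(r^k-1)/(r-1)$, or $M_{23}$ with $p=23$.
\end{enumerate}
In (a) there is only one factor, since a tensor product of unipotent matrices of size at least $2$ has at least two blocks. By \cite[Theorem 1.9]{Sup}, an irreducible module for a simple algebraic group on which a unipotent element has one block is, up to twists, a natural module of type $A$, $B$ or $C$, the $7$-dimensional module for $G_2$, or a restricted module for $A_1$. Our module is self-dual and defined over $\mathbb F_q$, and $n\neq7$. So $O^{p'}(H)$ is $S_n(p^e)$ or $\PSL_2(p^e)$ with $e\mid f$. All these groups occur.

If $\delta_H(u)$ is odd, then $|H:O^{p'}(H)|\leq2$ by Lemma \ref{l:basic}(i). Index $2$ would make $|N_H(\gen u)|$ even: in (a) because $H$ would induce the diagonal automorphisms, and otherwise by the Frattini argument. So we need only consider simple $H$. Recall that absolutely irreducible subgroups with equivalent modules are conjugate in $\tilde S$, and that automorphisms preserving the module are induced by $\tilde S$ \cite[\S2.10]{KL}.

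In (a), $N_{\tilde S}(H)$ is transitive on the regular unipotent elements of $H$. So the $p$-group $C_{\tilde S}(u)$ is transitive on the conjugates of $H$ containing $u$, and their number is odd. This gives the first two sums.

Several other cases contribute an even amount. The groups ${\rm Sp}_{2k}(r)$ and $2.J_2$ do not occur, since $u$ would be real. Nor does $2.M_{12}$, whose $10$-dimensional modules in characteristic $11$ are not self-dual \cite{ModAtlas}. In $M_{11}$, $M_{22}$, $\PSU_3(3)$ and $\PSU_5(2)$ the only maximal overgroup of $u$ is $\PSL_2(p)$, so $\delta_H(u)$ is even. No automorphism of $M_{23}$ inverts $u$, so $t$ permutes the copies of $M_{23}$ containing $u$ in pairs.

Exactly $\kappa(n,p)$ isomorphism types remain. For each of them $\delta_H(u)$ is odd, by Propositions \ref{p:singer} and \ref{p:nu}. Each $\hat H$ has a unique irreducible module of dimension $n$ in characteristic $p$; see \cite{ModAtlas,HM,GT} and \cite[\S5.3]{KL}. This module is therefore self-dual, defined over $\mathbb F_p$ and invariant under automorphisms. A Sylow $p$-subgroup of $H$ is self-centralising of order $p$. By the Green correspondence, its generators act with one Jordan block. In particular the invariant form is symplectic if $n$ is even. So each type occurs among the overgroups of $u$.

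By Sylow's theorem, $N_{\tilde S}(\gen u)$ is transitive on the overgroups of a given type. Some automorphism of $H$ inverts $u$, so the stabiliser has even order and the orbit has odd length. Each type thus contributes an odd amount.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sp}]
By Lemmas \ref{l:inv} and \ref{l:reg} we may assume that $q=p^f\equiv3\pmod4$ and $n\not\equiv\pm1\pmod8$, and we need only find the parity of $d_n(f)$. The $u$-invariant subspaces form a complete flag. Its stabiliser $B$ has order $(q-1)^{\lfloor n/2\rfloor}/2$ times a power of $p$. The $x\in S$ with $\gen{u,x}$ reducible form a union of cosets of $B$, equal to $B$ if $n=2$. So the sum of the $\delta_H(u)$ over irreducible $H$ is odd if $n=2$, and even otherwise.

If $n=2$, Dickson's classification shows that the irreducible overgroups of $u$ are the groups $\PSL_2(p^e)$ with $e\mid f$. As in Lemma \ref{l:irr}, each occurs an odd number of times. Hence $\sum_{e\mid f}d_2(e)$ is odd. Together with Lemma \ref{l:irr}, this gives
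$$\sum_{e\mid f}d_n(e)\equiv1+\kappa(n,p)\pmod2$$
for every $n$ under consideration and every odd $f$. By M\"obius inversion, $d_n(1)\equiv1+\kappa(n,p)\pmod 2$, and $d_n(f)$ is even for $f>1$.
\end{proof}

\section{The proportion of odd vertices}\label{s:7}

We keep the notation of \S\ref{s:5}. The main case is $-1\notin W$, when the root system $\Phi$ is $A_{n-1}$ with $n\geq3$, $D_n$ with $n\geq5$ odd, or $E_6$. Let $\epsilon=-1$ if $S$ is twisted and $\epsilon=1$ otherwise. Then $F$ permutes the roots of an $F$-stable maximal torus $\bT$ as $\epsilon w$ for some $w\in W$, which we call the type of $\bT$. With $T=\bT^F$, we have
$$|T|=|\det(q-\epsilon w)|,\qquad N_L(\bT)/T\cong C_W(w).$$
The regular semisimple elements in tori of type $w$ form a proportion at most $1/|C_W(w)|$ of $L$. For fixed $\Phi$, the proportion tends to this value as $q\to\infty$.

\begin{lem}\label{l:roots}
Suppose that $|C_W(w)|$ is odd. In the lattice of $w$-stable closed subsystems of $\Phi$, the M\"obius number from $\emptyset$ to $\Phi$ is $\mu(n)$ if $\Phi=A_{n-1}$ and $w$ is an $n$-cycle. Otherwise it is $0$.
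\end{lem}

\begin{proof}
Type $A$ is a special case of Hanlon's work \cite{Hanlon}; we include the short argument. For an $n$-cycle the lattice is that of the divisors of $n$. In the other cases we find a proper stable subsystem meeting every nonempty one. It contains all the atoms, so the M\"obius number vanishes.

In type $A$, the cycles of $w$ have distinct lengths. Suppose that a stable subsystem contains $e_i-e_j$, where the cycle of $i$ has length $a$ and that of $j$ is longer. Then it contains $e_j-e_{w^a(j)}$. So we may take the roots supported on single cycles.

In type $D_n$, we may assume that $w$ is the cycle $i\mapsto i+1$ modulo $n$. A stable subsystem containing $e_i+e_{i+k}$ also contains $e_i-e_{i+2k}$. So we may take $A_{n-1}$.

In type $E_6$, the element $w$ has order $9$, is self-centralising and is irreducible over $\mathbb Q$. So a proper nonempty stable subsystem has type $3A_2$. Its stabiliser $\Sym_3\wr\Sym_3$ has one class of elements of order $9$. Hence $C_W(w)=\gen w$ is transitive on these stable subsystems, and there is exactly one.
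\end{proof}

The next proof uses the principle, developed in \cite{FG}, that almost all elements lie only in maximal subgroups of maximal rank.

\begin{lem}\label{l:generic}
Fix $\Phi$ as above. For all elements of $S$ outside a set whose proportion tends to $0$ as $q\to\infty$, being an odd vertex is equivalent to the following: $\Phi=A_{n-1}$, $n$ is odd and square-free, and the element is regular in a torus whose type is an $n$-cycle.
\end{lem}

\begin{proof}
By Larsen and Pink \cite[Theorems 0.5 and 0.6]{LP}, there is a representation $\rho$ of the adjoint group $\bG_{\rm ad}$, depending only on $\Phi$, with the following property. Every finite subgroup either fixes a subspace of $\rho$ that is not $\bG$-invariant, or lies between $(\bG_{\rm ad}^{F_0})'$ and $\bG_{\rm ad}^{F_0}$ for some Frobenius map $F_0$. Proper subgroups of $S$ of the second kind are subfield subgroups.

Call $g\in L$ generic if it is regular semisimple, distinct weights of $\rho$ take distinct values on it, and its image lies in no proper subfield subgroup. Let $r$ be the rank. The kernel of a fixed nontrivial character meets $T$ in $O(q^{r-1})$ elements. The proper subfield subgroups meet $O(q^{r/2}\log q)$ semisimple classes, and a regular class has size $O(|L|/q^r)$. So almost all elements are generic.

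Let $g$ be generic, let $\bT=C_\bG(g)$, and let $\Lambda$ be the finite lattice of closed $F$-stable subgroups containing $\bT$. Every $g$-invariant subspace of $\rho$ is $\bT$-invariant. So if $g\in K<L$, the closure of $\gen{\bT,K}$ is a proper member of $\Lambda$. Conversely, if $q$ is large then $\bH^F\neq L$ for every proper $\bH\in\Lambda$. Therefore the image of $T$ is an envelope of the image of $g$, and
\begin{equation}\label{e:lambda}
\delta_L(g)=\sum_{\bH\in\Lambda}\mu_\Lambda(\bH,\bG)|\bH^F|.
\end{equation}

If the image of $g$ is an odd vertex, then $|C_W(w)|$ is odd by Lemma \ref{l:inv}. Also $|T|$ is odd by Lemma \ref{l:basic}(ii), as the corresponding torus of $\bG_{\rm ad}^F$ has the same order. Assume these two conditions. Then $|Z(L)|$ is odd, so it suffices to find the parity of \eqref{e:lambda}.

We claim that $|\bH^F|$ is odd if and only if $\bH^\circ=\bT$. If $\bH^\circ=\bT$, then $\bH^F\leq N_L(\bT)$ has odd order. Suppose that $\bH^\circ\neq\bT$. Then $q$ divides $|\bH^F|$, so we may assume that $q$ is odd. As $|T|$ is odd, $\epsilon w$ fixes no nonzero vector. It does fix the sum of the roots of the unipotent radical of $\bH^\circ$, and these roots lie in an open half-space. So $\bH^\circ$ is reductive. As it is not a torus, $|\bH^F|$ is even.

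Thus $\delta_L(g)\equiv\sum_{\bH^\circ=\bT}\mu_\Lambda(\bH,\bG)\pmod 2$. As a function of a connected $\mathbf X\in\Lambda$, the sum $\sum_{\bH^\circ=\mathbf X}\mu_\Lambda(\bH,\bG)$ satisfies the recursion defining the M\"obius function of the lattice of connected members of $\Lambda$. Since $\Phi$ is simply laced, this is the lattice of closed $\epsilon w$-stable subsets of $\Phi$. Its M\"obius number is an alternating count of chains, and $\Psi\mapsto-\Psi$ acts on the chains. Modulo $2$ we may therefore keep only the symmetric subsets. Lemma \ref{l:roots} now gives the result, since $|T|$ and $|C_W(w)|$ are both odd for an $n$-cycle exactly when $n$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:prob}]
The alternating groups are covered by \cite[Corollary 4]{LM}. Passing to subsequences, we may assume that $S$ is of Lie type, and that either $\Phi$ is fixed or the rank $r$ tends to infinity.

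Let $\Phi$ be fixed. If $-1\in W$, almost all elements are semisimple, hence real, and $\mathcal P(S)\to0$. Otherwise Lemma \ref{l:generic} applies, and $|C_W(w)|=n$ for an $n$-cycle $w$.

Now let $r\to\infty$. Then $c(S)\to0$, and we must show that $\mathcal P(S)\to0$. For symplectic and orthogonal groups with $q$ odd, Lemma \ref{l:reg} gives $\mathcal P(S)=O(q^{-r})$. By Theorem \ref{t:lie} we may thus assume that $-1\notin W$, and that $q$ is even if $S$ is orthogonal.

Suppose that an odd vertex lifts to a regular semisimple element $g$ in a torus of type $w$. A representative of $w$ in $N_L(\bT)$ normalises $\gen g$, because $g^{w^{\pm1}}=g^{\epsilon q}$. So $w$ has odd order. The proportion of these $g$ is at most the proportion of elements of odd order in $W$, and hence in $\Sym_n$. This tends to $0$. If $q$ is even, every element with a centraliser of odd order is regular semisimple, and we are done.

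Finally, let $q$ be odd and $L={\rm SL}^\epsilon_n(q)$. If $g$ lifts an odd vertex, the scalars have odd index in its centraliser in ${\rm GL}^\epsilon_n(q)$. The reductive part of this centraliser is a product of linear and unitary groups, so it must be a single such group of degree $1$. Hence the eigenvalues of $g$ form one orbit under $z\mapsto z^{\epsilon q}$, of some length $d\mid n$, and each has one Jordan block. For each $d$ there are at most $q^d-\epsilon^d$ such classes in ${\rm GL}^\epsilon_n(q)$, with centralisers of order $(q^d-\epsilon^d)q^{n-d}$. The case $d=n$ is regular semisimple. The others form a proportion of $L$ that is at most $(q+1)\sum_{d\leq n/2}q^{d-n}$, and this also tends to $0$.
\end{proof}

\end{document}
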